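# Power law growth of dynamical correlations in aging binary glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that in a three dimensional mixture of soft spheres the central peak of the two times correlation function cannot survive up to a large time $t$ unless the fluctuations of the overlap grow at least as a power of $t$. For Brownian dynamics the susceptibility, measured on blocks, reaches order $t^{1/5}$ and a dynamical correlation length reaches order $t^{2/15}$. For Monte Carlo dynamics we obtain smaller explicit exponents. The constants do not depend on the waiting time or on the size of the sample. In two dimensions the same argument excludes simple aging of the peak.

---

A quenched glass remembers its configuration at time $t_w$ for a time that increases with $t_w$. For a mixture of soft spheres Parisi [1] found numerically that the correlation between the times $t_w$ and $t_w+t$ depends, approximately, only on $s=t/t_w$ (*simple aging*). He also found that the variance of the overlap, multiplied by the number of particles, increases roughly as $t_w^{1/2}$, and he suggested that a dynamical correlation length diverges as a power of time. Later simulations support this suggestion [2–4], but they cover only a few decades. In [3] the length is fitted about equally well by $t_w^{0.126}$ and by a logarithm.

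The closest theoretical results concern equilibrium. The bound of Montanari and Semerjian [5] for lattice systems gives a static length which is logarithmic in the relaxation time. The bound on the susceptibility in [6] is also logarithmic when the relaxation is activated. Toninelli et al. [7] computed a growth as $t^{1/2}$ in an overdamped harmonic solid, and Szamel and Flenner [8] derived long range correlations from the Bogoliubov inequality within replica theory. These last two papers identify the mechanism that we shall use, but they assume an equilibrated solid, which an aging glass is not.

In this note we show that a power law follows from the survival of the peak alone, with no assumption of elasticity or of local equilibrium. The deformation that we use goes back to Mermin [9], and the analogous divergence in isotropic ferromagnets was studied in [10]. The control of equilibrium identities by the entropy production is borrowed from hydrodynamic limits [11] and was applied to aging in [12]. The new step is to use this control conditionally on a blurred copy of the configuration at time $t_w$.

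We consider $N=L^d$ particles in a periodic box of side $L$, with $d=3$ or $d=2$. The energy divided by the temperature is

$$
U=\sum_{i<j}v_{ij},\qquad v_{ij}=\beta\sum_{n\in\mathbb Z^d}\left(\frac{\sigma_i+\sigma_j}{|x_i-x_j+nL|}\right)^{12}. \tag{1}
$$

The radii take two positive values and $\beta>0$ is arbitrary. We write $V_i=\sum_{j\ne i}v_{ij}$, and $\pi\propto e^{-U}$ is the Gibbs measure.

We treat two dynamics. The *Brownian* one is $dx_i=-\nabla_iU\,dt+\sqrt2\,dB_i$. In the *Monte Carlo* one each particle attempts, at rate one, a displacement which is accepted with the Metropolis rule. The density $\nu$ of the displacement is symmetric and bounded below near the origin. Both dynamics are reversible, with Dirichlet forms respectively

$$
\mathcal E(u)=\sum_i\int|\nabla_iu|^2d\pi,\qquad
\mathcal E(u)=\frac12\sum_i\int dx\,d\eta\,\nu(\eta)\min\{\pi(x),\pi(x^{i,\eta})\}\,[u(x^{i,\eta})-u(x)]^2 ,
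$$

where $x^{i,\eta}$ is obtained by displacing particle $i$ by $\eta$.

The initial distribution is translation invariant, and its relative entropy with respect to $\pi$ is at most a constant times $N$. This includes a quench from any finite higher temperature, and random positions with an arbitrarily small excluded core.

We now define the overlap. Let $f$ be a smooth function which is $O(|r|^{-4})$ together with each of its derivatives; we sum it over the periodic images. The choice of [1], $f(r)=a^{12}/(|r|^{12}+a^{12})$, is allowed. Let $\Lambda$ be a cube of side $\ell\le L$, and let $y$ and $x$ be the configurations at times $t_w$ and $t_w+t$. We set

$$
Q=\sum_{i:\,x_i\in\Lambda}\sum_k f(r_{ik}),\qquad r_{ik}=x_i-y_k-\theta\,\Delta X,\qquad M_\ell(t_w,t)=\ell^{-d}\,\mathrm{Var}\,Q . \tag{2}
$$

Here $\Delta X$ is the displacement of the center of mass. For $\ell=L$ we take $\theta=1$, so that $M_L$ is the quantity measured in [1] at fixed center of mass. For $\ell<L$ we take $\theta=0$, and $M_\ell$ is a block susceptibility as in [4,13]. Replacing $f$ by $\partial_1f$ defines $Q'$ and $M'_\ell$.

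The two times correlation function and the curvature of its smoothed central peak are

$$
g(r,t_w,t)=\frac1N\sum_{i,k}\langle\delta(r-r_{ik})\rangle,\qquad
\kappa(t_w,t)=\left|\int dr\,g(r,t_w,t)\,\partial_1^2f(r)\right| . \tag{3}
$$

When the memory of the positions is lost, $g$ is flat and $\kappa=0$.

Below, $c$ and $C$ denote positive constants which may change from line to line. They never depend on $N$, $\ell$, $t_w$ or $t$.

**Theorem.** *For every $\kappa_0>0$ there are constants $c$, $C$, $\ell_0$ such that the following holds for all $t_w\ge0$.*

*(a) Let $d=3$ and $\ell_0\le\ell\le L$. Outside a set of times $t$ of total length at most $C\ell^{1/\mu}$, the condition $\kappa(t_w,t)\ge\kappa_0$ implies*

$$
M_\ell(t_w,t)\ge c\,\ell,\qquad\text{and, if }\ell<L,\qquad M'_\ell(t_w,t)\ge c\,\ell^2 . \tag{4}
$$

*Here $\mu=1/5$ for Brownian dynamics and $\mu=4/73$ for Monte Carlo dynamics. In the second case we can also take $\mu=1/5$ if $N^{-1}\sum_i\langle V_i^6\rangle$ is bounded uniformly in time and in $N$.*

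*(b) Let $d=2$, $\theta=0$ and $L\ge\ell_0$. For both dynamics the set of times $t$ at which $\kappa(t_w,t)\ge\kappa_0$ has total length at most $C$.*

Let us first see the consequences for aging. Suppose that $d=3$ and that, for large $t_w$,

$$
\kappa(t_w,st_w)\ge\kappa_0\qquad\text{for } s_1\le s\le s_2 . \tag{5}
$$

This is much weaker than simple aging. Indeed, let $g$ tend weakly, uniformly in $s$, to a limit $G(r,s)$ which is continuous in $s$ and not constant in $r$. A nonnegative harmonic function is constant, so some $\partial_j^2G$ is not zero. Then (5) holds for a suitable axis, function $f$ and interval.

We apply the theorem with $\ell$ equal to a small constant times $t_w^\mu$. For all $s$ in the interval, apart from a fraction as small as we wish, and in every sample with $L>\ell$, we get

$$
M_\ell(t_w,st_w)\ge c\,t_w^{\mu},\qquad M'_\ell(t_w,st_w)\ge c\,t_w^{2\mu}. \tag{6}
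$$

If (5) holds in a smaller sample, with $\ell_0\le L\le c\,t_w^\mu$, we get in the same sense $M_L\ge cN^{1/3}$.

To define a length, take $L$ and $\ell$ integer and let $G_4(r)$ be the covariance of the overlaps of two unit cells at separation $r$. It is bounded, by (9) below. Let $\xi$ be the smallest radius which contains half of $\sum_r|G_4(r)|$, and define $\xi'$ in the same way from $Q'$. Since $M_\ell\le\sum_r|G_4(r)|\le C(1+\xi)^3$, we obtain

$$
\xi\ge c\,t_w^{\mu/3},\qquad \xi'\ge c\,t_w^{2\mu/3}. \tag{7}
$$

Logarithmic growth of these lengths is therefore excluded.

For $d=2$, send first $N$ and then $t_w$ to infinity. Part (b) and Fatou's lemma show that any limit $G(r,s)$ is harmonic in $r$, hence flat, for almost every $s$. This is a counterpart, in the aging regime, of the Mermin–Wagner fluctuations observed in two dimensional glasses [14].

The physical picture behind the proof is simple. The free energy is extensive, so the dissipation per particle is at most of order $1/t$ at most times. This is too small to suppress the thermal displacement, of order $\ell^{-1/2}$, of a region of side $\ell\le t^{1/5}$. If the peak is curved, such a displacement changes $Q$ by $\ell^3(\ell^{-1/2})^2=\ell^2$, so the variance is at least of order $\ell^4$. We now make this precise in six steps.

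*First step: moments.* The relative entropy $\mathcal H$ with respect to $\pi$ does not increase in time, so $\mathcal H\le CN$. Let $Z$ be the average of $e^{-U}$ over the uniform distribution. The relative entropy with respect to the uniform distribution is nonnegative, and therefore $\langle U\rangle\le\mathcal H-\log Z$.

Choose $N$ points of a cubic grid of spacing at least $1/2$. The configurations with one particle within distance $1/8$ of each point have $U\le CN$ and uniform probability $N!\,(c/N)^N$. Thus $Z\ge e^{-CN}$, and $\langle U\rangle\le CN$ at all times.

Suppose that a unit cube contains $n\ge2^{d+1}$ particles, and divide it into $\lfloor(n/2)^{1/d}\rfloor^d$ equal cubes. At least $n/2$ particles are not alone in their small cube, so the sum of their $V_i$ is at least $cn^{1+12/d}\ge cn^5$. Translation invariance gives, at all times,

$$
\langle n^5\rangle\le C,\qquad \langle E\rangle\le C\ell^d,\qquad\text{where } E\equiv\sum_{x_i\in\Lambda}(1+V_i). \tag{8}
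$$

*Second step: the blurred copy.* To handle the center of mass we identify two configurations in $\mathbb R^{dN}$ only when they differ by $(Ln_1,\dots,Ln_N)$, with $n_i\in\mathbb Z^d$ and $\sum_i n_i\in N\mathbb Z^d$. This gives a finite covering of the usual configuration space, on which $X(x)=N^{-1}\sum_ix_i$ is defined modulo $L$. We lift $\pi$ and the initial distribution uniformly, which does not change $\mathcal H$. Then $\Delta X=X(x)-X(y)$.

Let the $\eta_k$ be independent vectors with density $P(\eta)=\prod_{j=1}^d\frac12e^{-|\eta^j|}$. Let $z$ be the list of the points $y_k-\theta X(y)+\eta_k$ of the box, *in random order*. Put

$$
f_0=\prod_{j=1}^d(1-\partial_j^2)f,\qquad \tilde r_{ik}=x_i-\theta X(x)-z_k,\qquad \tilde Q(x,z)=\sum_{x_i\in\Lambda}\sum_kf_0(\tilde r_{ik}).
$$

Since $P*f_0=f$, the average of $\tilde Q$ over the blur is exactly $Q$.

Let $F$ be the sum of $(1+|r|)^{-4}$ over the images, and let $\rho(r)=\sum_kF(r-\theta X(x)-z_k)$. We have $F(r+\eta)\le(1+|\eta|)^4F(r)$. By translation invariance $\langle\rho(r)^4\rangle=N^{-1}\langle\int\rho^4\rangle$, and this integral does not depend on the shifts by the center of mass. The inequalities of Minkowski and Hölder, with (8), give

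$$
\langle\rho(r)^4\rangle\le C,\qquad \langle Y_B^2\rangle\le C|B|^2,\qquad\text{where } Y_B\equiv\sum_{x_i\in B}\rho(x_i), \tag{9}
$$

for any cube $B$ of side at least one.

For a fixed trajectory $\tilde Q$ is a sum of independent terms, one for each $\eta_k$. Its conditional variance is at most the average over the blur of

$$
C\sum_k\Big(\sum_{x_i\in\Lambda}F(\tilde r_{ik})\Big)^2\le C\int_{\mathrm{dist}(r,\Lambda)\le 1}dr\;n(r)^2\rho(r).
$$

Here $n(r)$ counts the $x_i$ in the unit cube centered at $r$, and we used the Schwarz inequality. Hence

$$
\mathrm{Var}\,Q\ge\mathrm{Var}\,\tilde Q-C\ell^d . \tag{10}
$$

The advantage of $z$ is that it carries only an extensive amount of information. Put $\rho_P(r)=\sum_kP(r-y_k+\theta X(y))$, with $P$ summed over the images. The density of $z$ given $y$ is at most $\prod_j\rho_P(z_j)/N!$. Comparing it with the uniform density $N^{-N}$ and using Jensen's inequality, we bound the mutual information:

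$$
I(y;z)\le\log\frac{N^N}{N!}+\sum_j\langle\log\rho_P(z_j)\rangle\le N+N\log\Big\langle\frac1N\int\rho_P^2\Big\rangle\le CN .
$$

Let $h_t(x|z)$ be the density of $x$ given $z$, with respect to $\pi$. For each $z$ it obeys the evolution equation of the dynamics. At $t=0$ its relative entropy, averaged over $z$, equals $\mathcal H(t_w)+I(y;z)\le CN$. For a reversible dynamics the relative entropy decreases at the rate $\mathcal E(h,\log h)\ge4\mathcal E(\sqrt h)$. Therefore

$$
\int_0^\infty\gamma(t)\,dt\le C,\qquad\text{where }\gamma(t)\equiv N^{-1}\big\langle\mathcal E(\sqrt{h_t})\big\rangle_z . \tag{11}
$$

By translation invariance the terms with $x_i\in\Lambda$ contribute $\ell^d\gamma(t)$ to $\langle\mathcal E(\sqrt{h_t})\rangle_z$.

*Third step: integration by parts out of equilibrium.* Let $B$ be the cube of side $R=\delta\ell$ concentric with $\Lambda$. The number $\delta\le1/2$ will be fixed later, and $\ell$ is so large that $R$ is large. Let $w$, with $0\le w\le1$, be a fixed smooth bump rescaled to have support in $B$. We write $w_i=w(x_i)$ and define

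$$
D=\sum_iw_i\frac{\partial}{\partial x_i^1},\qquad S=\sum_i\partial_1w(x_i)-DU,\qquad W_i=(1+V_i)^{13/12}.
$$

The functions $w$ and $w\,\partial_1w$ have Lipschitz constants $C/R$ and $C/R^2$. The potential is a sum of pure powers, so $|Dv_{ij}|\le Cv_{ij}/R$ and $|D^2v_{ij}|\le Cv_{ij}/R^2$. Both vanish unless $x_i$ or $x_j$ is in $B$. Using also $\sum r^{-13}\le(\sum r^{-12})^{13/12}$, we find

$$
|DE|\le\frac{CE}{R},\qquad |DS|\le\frac{CE}{R^2},\qquad |\nabla_iV_i|+|\nabla_iE|+|\nabla_iS|\le CW_i\quad(x_i\in\Lambda). \tag{12}
$$

Consider a function $\psi(x,z)$ with $|\psi|\le1$ which vanishes for $E>K'\ell^d$. Suppose that, while $x_i$ is inside $\Lambda$, it is continuously differentiable in $x_i$ with $|\nabla_i\psi|\le K'W_i$. We claim that

$$
|\langle D\psi+S\psi\rangle|\le C(K')\,\ell^d\sqrt{m\,\gamma(t)} . \tag{13}
$$

Here $m=\ell^{53/4}$ for Monte Carlo dynamics, while $m=1$ for Brownian dynamics or under the bound on the sixth moment. In equilibrium the left hand side would vanish, because

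$$
D\psi+S\psi=\sum_ie^{U}\frac{\partial}{\partial x_i^1}\big(e^{-U}w_i\psi\big).
$$

Put $u=\sqrt{h_t}$. In the Brownian case an integration by parts gives $-2\langle\int\psi\,u\,Du\,d\pi\rangle_z$. The mean number of particles in $\Lambda$ is $\ell^d$, so the Schwarz inequality bounds this by $2\ell^d\sqrt\gamma$.

In the Monte Carlo case we fix $z$, $i$ and the other particles, and regard $V=V_i$ and $W=W_i$ as functions of $x_i$. By (12), $r_0/W$ has Lipschitz constant at most $Cr_0$. For small $r_0$ the Whitney construction ([15], Theorem 1.4.10) gives a locally finite covering of $\{V<\infty\}$ by balls $\omega_\alpha$ with bounded overlap. The radius $r_\alpha$ is the value of $r_0/W$ at the center, and there is a subordinate partition of unity $\zeta_\alpha$ with $|\nabla\zeta_\alpha|\le C/r_\alpha$. We take $r_0<1/2$ so small that $V$ varies by at most one on each ball and $\nu(\eta)\ge c$ for $|\eta|\le2r_0$.

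The function $J_\alpha=e^V\partial_1(e^{-V}\zeta_\alpha w\psi)$ is bounded by $C/r_\alpha$ and has zero integral with the weight $e^{-V}$. Let $u_\alpha$ and $\|\cdot\|_\alpha$ be the mean of $u$ and the $L^2$ norm on $\omega_\alpha$ with this weight. Then

$$
\Big|\int u^2J_\alpha e^{-V}\Big|=\Big|\int(u^2-u_\alpha^2)J_\alpha e^{-V}\Big|\le\frac C{r_\alpha}\|u\|_\alpha\|u-u_\alpha\|_\alpha ,
$$

$$
\|u-u_\alpha\|_\alpha^2\le\frac{C}{r_\alpha^{d}}\iint_{\omega_\alpha\times\omega_\alpha}dr\,dr'\,[u(r)-u(r')]^2\min\{e^{-V(r)},e^{-V(r')}\}.
$$

The double integral is controlled by the Dirichlet form, and $r_\alpha^{-d-2}\le CW^5$ on $\omega_\alpha$.

Only the balls which meet the support of $w\psi$ contribute. They lie in $\Lambda$. On them $E\le3K'\ell^d$, because a move inside a ball raises $E$ by at most $2(V+1)\le2E$. We sum over $\alpha$ and $i$, integrate over the other variables and use the Schwarz inequality:

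$$
|\langle D\psi+S\psi\rangle|^2\le C\ell^d\gamma\;\Big\langle\mathbf 1_{E\le3K'\ell^d}\sum_{x_i\in\Lambda}W_i^5\Big\rangle .
$$

Now $W_i^5=(1+V_i)^{65/12}$. Under the bound on the sixth moment the last average is at most $C\ell^d$. In general the sum is at most $E^{65/12}$, and the average is at most $C\ell^{d+53/4}$. This proves (13).

We call a time $t$ *quiet* at scale $\ell$ if $m\ell^{d+2}\gamma(t)\le1$. By (11) the other times have total length at most $Cm\ell^{d+2}$. For $d=3$ this is $C\ell^5$ or $C\ell^{73/4}$, as stated in the theorem. From now on $t$ is quiet, so the right hand side of (13) is at most $C(K')\lambda$, where

$$
\lambda\equiv\ell^{d/2-1}.
$$

*Fourth step: small deformations hardly change the distribution.* Let $\chi$ be a smooth cutoff with values in $[0,1]$, equal to one on $[0,1]$ and to zero on $[2,\infty)$. Given $K\ge1$, we apply (13) to $\psi=\chi(E/8K\ell^d)\tanh(S/\lambda)$. This is allowed by (12), which also gives

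$$
|D\psi|\le C\Big(\frac{K\ell^d}{R^2\lambda}+\frac1R\Big)\le C(K,\delta)\,\lambda .
$$

Since $|S|\le S\tanh(S/\lambda)+\lambda$, we obtain

$$
\big\langle|S|\,\mathbf 1_{E\le8K\ell^d}\big\rangle\le C(K,\delta)\,\lambda . \tag{14}
$$

Let $\Phi_\tau$, with $|\tau|\le1$, be the flow generated by $D$. It acts on $x$ but not on $z$, and it carries no particle across the boundary of $\Lambda$. For large $R$ it changes each $v_{ij}$ by a factor at most two, and its one particle Jacobian matrix has norm at most two.

Take any smooth $\varphi$ with $0\le\varphi\le1$ and $|\nabla_i\varphi|\le1$ for $x_i\in\Lambda$ (smoothness is needed only in these variables), and put $\psi=\varphi\,\chi(E/2K\ell^d)$. Then $\psi\circ\Phi_\tau$ vanishes for $E>8K\ell^d$ and satisfies the hypotheses of (13), with $K'$ depending only on $K$. Its derivative with respect to $\tau$ is $D(\psi\circ\Phi_\tau)$. From (13) and (14),

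$$
|\langle\psi\circ\Phi_\tau\rangle-\langle\psi\rangle|\le C_*\lambda|\tau| , \tag{15}
$$

where $C_*$ depends on $K$ and $\delta$ but not on $\varphi$.

*Fifth step: the variance of the overlap.* Let $d=3$ and $\kappa\ge\kappa_0$, and consider

$$
A=\sum_{i,k}w_i^2\,\partial_1^2f_0(\tilde r_{ik}).
$$

Translation invariance gives $|\langle A\rangle|=\kappa\int w^2$, while $\langle A^2\rangle\le CR^{2d}$ by (9). By the Paley–Zygmund inequality $|A|\ge c_1R^d$ with probability at least $2p$, where $c_1$ and $p$ are positive and do not depend on $\delta$.

By Markov's inequality we can fix $K$, independently of $\delta$, so that

$$
\#\{i:x_i\in B\}\le KR^d,\qquad Y_B\le KR^d,\qquad Y_\Lambda\le K\ell^d,\qquad E\le K\ell^d
$$

all hold with probability at least $1-p/2$.

We also require that $\sup_\Lambda\rho\le\ell$. This is a condition on $z$ alone, since for $\theta=1$ the supremum is over the whole box. The function $\rho$ varies by a bounded factor on a unit cube, so by (9) the condition fails with probability at most $C\ell^{d-4}$. For large $\ell$ the event $\mathcal G$ on which all these inequalities hold, including the one for $A$, has probability at least $p$.

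Under the flow the first component of $\tilde r_{ik}$ has velocity $w_i-\theta\bar w$, where $\bar w=N^{-1}\sum_jw_j$. On $\mathcal G$ we have $\theta\bar w\le K\delta^3$, and therefore

$$
|D^2\tilde Q-A|\le C\Big(\theta\bar w\,Y_B+\theta\bar w^2Y_\Lambda+\frac{Y_\Lambda}{R}\Big)\le C\Big(K^3\delta^3+\frac{K}{\delta^3R}\Big)R^3 .
$$

We fix $\delta$ so small that this is at most $c_1R^3/2$ for large $\ell$. This also fixes $C_*$, and we choose $\tau=\epsilon\,\ell^{-1/2}$ with $\epsilon=p/4C_*$.

Each $\tilde r_{ik}$ moves by at most one, so the third derivative of $\tilde Q$ along the flow is bounded by $CY_\Lambda$. On $\mathcal G$, for large $\ell$, Taylor's formula gives

$$
|\tilde Q\circ\Phi_\tau+\tilde Q\circ\Phi_{-\tau}-2\tilde Q|\ge\tfrac12c_1R^3\tau^2-CK\ell^3\tau^3\ge\tfrac14c_1R^3\tau^2\equiv8b . \tag{16}
$$

Here $b$ is a constant times $\ell^2$. At least one of the three values of $\tilde Q$ in (16) must differ from $\langle\tilde Q\rangle$ by $2b$ or more.

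We now take $\varphi=1-\chi(|\tilde Q-\langle\tilde Q\rangle|/b)$ when $\sup_\Lambda\rho\le\ell$, and $\varphi=0$ otherwise. In the first case $|\nabla_i\tilde Q|\le C\ell$, so that $|\nabla_i\varphi|\le1$ for large $\ell$ and (15) applies. On $\mathcal G$ the cutoff on $E$ equals one at all three points, and so

$$
\psi+\psi\circ\Phi_\tau+\psi\circ\Phi_{-\tau}\ge1 .
$$

Averaging, we get $3\langle\psi\rangle\ge p-2C_*\epsilon=p/2$. Since $\psi$ vanishes unless $|\tilde Q-\langle\tilde Q\rangle|\ge b$,

$$
\mathrm{Var}\,\tilde Q\ge p\,b^2/6=c\,\ell^4 .
$$

With (10), this proves the first inequality in (4).

*Sixth step: the quantity $Q'$ and two dimensions.* Let $\theta=0$, $\delta=1/2$ and $d=2$ or $3$, and define $\tilde Q'$ by using $\partial_1f_0$ in place of $f_0$. Now the first derivative is sufficient, because

$$
D\tilde Q'=\sum_{i,k}w_i\,\partial_1^2f_0(\tilde r_{ik})
$$

has a mean of modulus $\kappa\int w$. We define $c_1$, $p$, $K$ and $\mathcal G$ as before, with $D\tilde Q'$ in place of $A$. Take $\tau=\epsilon/\lambda$, with $\epsilon\le p/2C_*$ so small that on $\mathcal G$

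$$
|\tilde Q'\circ\Phi_\tau-\tilde Q'|\ge c_1R^d\tau-CK\ell^d\tau^2\ge\tfrac12c_1R^d\tau\equiv4b .
$$

Here $b=c\,\ell^{d/2+1}\gg\ell$, so the previous choice of $\varphi$, with $\tilde Q'$ in place of $\tilde Q$, is again allowed. We have $\psi+\psi\circ\Phi_\tau\ge1$ on $\mathcal G$, hence $\langle\psi\rangle\ge p/4$. Removing the blur as in (10), we find for large $\ell$

$$
\mathrm{Var}\,Q'\ge c\,\ell^{d+2}. \tag{17}
$$

This completes the proof of (a).

For $d=2$, divide a square of side $2\ell<L$ into four squares of side $\ell$. Call $q_1,\dots,q_4$ the values of $Q'/\ell^2$ in these squares and $\bar q$ their mean. If $\Lambda$ is the first square, the blurred versions of $q_2,q_3,q_4$ do not change when particles move inside $\Lambda$. The proof of (17) therefore applies unchanged to

$$
q_1-\bar q=\tfrac34q_1-\tfrac14(q_2+q_3+q_4)
$$

and gives $\mathrm{Var}(q_1-\bar q)\ge c$. The same holds for the other three squares. Writing $\Sigma(\ell)=\mathrm{Var}\,q_1$, we obtain

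$$
\Sigma(\ell)-\Sigma(2\ell)=\frac14\sum_{j=1}^4\mathrm{Var}(q_j-\bar q)\ge c \tag{18}
$$

whenever $\kappa\ge\kappa_0$, $\ell$ is at least a constant $\ell_1$, and $t$ is quiet at scale $\ell$.

On the other hand $0\le\Sigma\le C$ by (9). Fix an integer $J>C/c$ and let $L>2^J\ell_1$. A time with $\kappa\ge\kappa_0$ cannot be quiet at all the scales $\ell_1,2\ell_1,\dots,2^{J-1}\ell_1$. By (11) these times have bounded total length, which proves (b). ∎

The results of this note can be summarized as follows.

- In three dimensions the survival of the central peak, and in particular simple aging, forces the block susceptibility and the dynamical correlation length to grow at least as powers of time. For Brownian dynamics the exponents are $1/5$ for $M_\ell$, $1/15$ for $\xi$ and $2/15$ for $\xi'$.
- For the whole sample with fixed center of mass, the variance measured in [1] is at least $cN^{1/3}$ while the peak survives, apart from a set of times of total length $CN^{1/(3\mu)}$.
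- In two dimensions there is no simple aging with a central peak, at any positive temperature.

Several questions remain open. We have not proved that the peak survives in three dimensions: the theorem is unconditional, but (6) and (7) use (5). For $L\gg t^\mu$ we bound the variance of blocks and not that of the whole sample. The protocol of [1], with sweeps and strictly infinite initial temperature, differs slightly from ours. Our lengths include elastic correlations, and so they need not be the size of the regions which rearrange [7].

The exponent $1/5$ is probably not optimal. For Brownian dynamics the proof gives $M_\ell\ge c\ell$ up to $\ell=\gamma^{-1/5}$, and we have used only the fact that $\gamma$ is integrable. A heuristic count of the modes of a harmonic solid gives $\gamma\sim t^{-5/2}$, which would lead to the exponent $1/2$ of [1] and [7]. It would be interesting to know how fast $\gamma$ decays in an aging glass.
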